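# Conventions without Reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider coordination games with independent payoff shocks on directed networks. These games generally have no potential, and either action can spread from a small group to everyone. Nevertheless, if shocks are symmetric and unimodal, as in the logit and probit models, the risk-dominant convention survives on every network in which each agent follows many others, and no other convention does. A version of the result holds for all degrees. Symmetry is necessary: for every skewed distribution there are payoffs at which no convention survives on all networks. For arbitrary distributions, we characterize the stable conventions that an acyclic network can impose. The proofs replace the potential by intersection theorems from extremal set theory.

## 1. Introduction

Social influence often runs in one direction. Readers respond to writers, suppliers adopt the standards of their customers, and each cohort imitates the one before it. The static theory of conventions in networks, however, relies on reciprocal links.

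Pęski (2021, 2025) studies binary coordination games with independent payoff shocks on undirected networks. He identifies an outcome, called RU-dominant, with two properties. It is approximately an equilibrium outcome on every *fine* network, meaning one in which no neighbor carries much weight. And it is the only equilibrium outcome on a suitable lattice. The first property rests on a potential argument going back to Morris (2000), in which each link is counted from both of its ends.

Without reciprocity, that argument fails. Put the agents on a line and let each follow her $D$ predecessors. Then the first $D$ agents can pass either action on to everyone else, however large $D$ is. There is a parallel in games of incomplete information, where a common prior plays the role of reciprocity. Once the common prior is dropped, the robust equilibria of Kajii and Morris (1997) generically disappear, unless the game is dominance solvable (Oyama and Tercieux, 2010). One might expect directed networks to leave no selection theory at all.

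We show that this expectation is wrong for the standard models of random utility, and we find the property of those models that is responsible. The group that starts a contagion must be produced by independent shocks, and the network is fixed before they are drawn. The question is therefore whether a network can turn rare local accidents into an almost certain outcome.

Let $P(y)$ be the probability that an agent prefers action 1 when a fraction $y$ of those she follows play it. The answer turns on a comparison of $P(y)+P(1-y)$ with 1. Two results give conditions under which action 0 survives:

- Theorem 1 assumes that $P(y)+P(1-y)\le 1$ for all $y$. It bounds the probability that any given agent plays 1 in the smallest equilibrium, on every directed network. For logit and probit shocks the bound is $P(1/2)$, whatever the size, the degrees and the weights.
- Theorem 2 assumes that the inequality is strict and that $P$ has one fixed point $x^*$ below $1/2$. On every fine directed network, each agent then faces a neighborhood average close to $x^*$ in the smallest equilibrium, except with exponentially small probability. No other outcome survives on all networks.

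Two further results identify the limits of this conclusion:

- Theorem 3 applies to every $P$. It gives a necessary and sufficient condition for an acyclic network to impose a given stable convention.
- Theorem 4 combines the two sides. Among unimodal shock distributions, a robust convention exists for all generic payoffs if and only if the distribution is symmetric. The theorem also gives the exact boundary for games with two comparably stable conventions and for games perturbed by stubborn agents.

The method extends to long-run behavior at a fixed noise level and to games with many actions and no complementarities.

The closest antecedent of our argument is Pęski (2010), extended by Newton (2021). Those papers pair action profiles so that each agent plays the dominant action in at least one of them. They use the pairing to prove stochastic stability in a fixed population as mistakes vanish. Our Lemma 1 uses the same pairing, but our shocks are permanent and do not vanish, and our bounds are uniform in the population. Blume (2003) found a related role for symmetric noise in the long-run behavior of a single population. Arditti et al. (2021) study directed networks with deterministic thresholds.

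The tools come from combinatorics and the theory of circuits. Lemma 2 consists of known results: the biased form of the theorem of Erdős, Ko and Rado (1961), and a bound of Frankl (1987; see also Frankl and Tokushige, 2018). We include short proofs. Theorem 3 adapts the interpolation argument of Baker and Pixley (1975) and the signal restoration of von Neumann (1956). Its statement is in the spirit of Geiger's (1968) duality between operations and invariant relations.

Section 2 sets up the model. Sections 3–6 present the four theorems, and Section 7 discusses extensions and limitations. Proofs are in the Appendix.

## 2. Model

### 2.1. Coordination game in a directed network

A *network* on agents $1,\dots,N$ is a matrix $g$ with $g_{ij}\ge0$, $g_{ii}=0$ and $\sum_j g_{ij}=1$. Agent $i$ *follows* $j$ if $g_{ij}>0$. No relation between $g_{ij}$ and $g_{ji}$ is assumed. Fineness is measured by
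$$d(g)=\max_{i,j}g_{ij}.$$
This restricts only how an agent divides her attention. She may have any number of followers.

Each agent chooses $a_i\in\{0,1\}$. Her *exposure* is $y_i(a)=\sum_jg_{ij}a_j$, and her gain from playing 1 rather than 0 is a positive multiple of $y_i(a)-\beta_i$. The *thresholds* $\beta_i\in\mathbb R$ are i.i.d. and commonly observed. Let
$$P(y)=\mathbb P(\beta_i<y).$$
This function is nondecreasing and left-continuous, hence lower semicontinuous. Throughout, each action is strictly dominant with positive probability: $\mathbb P(\beta_i<0)>0$ and $\mathbb P(\beta_i>1)>0$.

**Example 1** (additive shocks). Let $\beta_i=\alpha+\Lambda\varepsilon_i$, where $\Lambda>0$ and $\varepsilon_i$ has a continuous, strictly increasing distribution function $F$ with $F(0)=1/2$. Logistic $F$ gives the logit model, as in Brock and Durlauf (2001), and normal $F$ gives the probit model. In the game without shocks, action 0 is risk dominant (Harsanyi and Selten, 1988) when $\alpha>1/2$.

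**Example 2** (stubborn agents). Let $\beta_i=-1$ with probability $p$, $\beta_i=2$ with probability $q$, and $\beta_i=\alpha\in(1/2,1)$ otherwise. About a fraction $p$ of the agents always play 1, and about a fraction $q$ always play 0.

### 2.2. Equilibria

Start from $a^0=0$ and iterate
$$a_i^{t+1}=\mathbf 1\{\beta_i<y_i(a^t)\}.\tag{1}$$
The sequence increases to a Nash equilibrium $\underline a$, which lies below every equilibrium, pure or mixed. Write $\underline y_i=y_i(\underline a)$ and $\mathrm{Av}(a)=\frac1N\sum_ia_i$.

Let $x_{\min}=\min\{y\in[0,1]:P(y)\le y\}$, the smallest fixed point of $P$ in $[0,1]$. Exchanging the names of the actions replaces $\beta_i$ by $1-\beta_i$, and we call the result the *mirror game*. Define $x_{\max}$ as one minus the $x_{\min}$ of the mirror game. If $P$ is continuous, the mirror game has response function $1-P(1-y)$, and $x_{\max}$ is the largest fixed point of $P$.

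### 2.3. Robust and selectable outcomes

An outcome $x\in[0,1]$ is *robust* if for each $\eta>0$ there is $\delta>0$ with the following property. On every network with $d(g)\le\delta$, with probability at least $1-\eta$, some equilibrium has average within $\eta$ of $x$.

It is *selectable* if for all $\eta,\delta>0$ there is a network with $d(g)\le\delta$ on which, with probability at least $1-\eta$, every equilibrium has average within $\eta$ of $x$.

If $x$ is robust and $x'$ is selectable, then $x=x'$. In particular, nothing is robust when two different outcomes are selectable.

## 3. Risk dominance in each network

Say that action 0 is *stochastically risk dominant* if
$$P(y)+P(1-y)\le1\quad\text{for all }y\in[0,1].\tag{2}$$
In words, any given level of support attracts an agent to action 0 at least as often as the same level of support attracts her to action 1.

**Theorem 1.** *Suppose that (2) holds. For every network $g$ and every agent $i$,*
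$$\mathbb P(\underline a_i=1)\ \le\ \sup_{0\le y\le1/2}\frac{P(y)}{P(y)+1-P(1-y)}\ \le\ \frac12 .$$

In Example 1, condition (2) holds if $F$ is symmetric and $\alpha\ge1/2$. If $F$ is also log-concave, the ratio
$$\frac{P(y)}{1-P(1-y)}=\frac{F((y-\alpha)/\Lambda)}{F((y-1+\alpha)/\Lambda)}$$
is nondecreasing on $\mathbb R$, so the bound equals $P(1/2)$. Thus no agent is forced into the risk-dominated action more often than she would choose it against an evenly divided neighborhood. For $\alpha>1/2$, the bound vanishes as $\Lambda\to0$, uniformly over all networks.

In Example 2, condition (2) says that $p\le q$, and the bound is $p/(p+q)$. It is approached on a long directed cycle, where each ordinary agent copies her nearest stubborn predecessor.

### 3.1. Proof intuition

Run the process (1) for two threshold profiles $\beta$ and $\beta'$ at once. As long as nobody plays 1 in both copies, the two exposures of each agent add up to at most 1. Hence the first agent $j$ to play 1 in both copies has $\beta_j+\beta'_j<1$.

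It follows that any two realizations in the event $\{\underline a_i=1\}$ share an agent whose thresholds are jointly low. Under (2), each threshold can be generated by a biased coin in such a way that jointly low thresholds require heads in both copies. The event then becomes an intersecting family of sets, and the Erdős–Ko–Rado theorem bounds its probability.

## 4. Selection on fine networks

**Theorem 2.** *Suppose that $P$ is continuous, that (2) holds strictly for every $y\in[0,1]$, and that $x^*$ is the only fixed point of $P$ in $[0,1/2]$. For each $\eta>0$ there are $C,c>0$ such that, for every network $g$ and every agent $i$,*
$$\mathbb P\big(|\underline y_i-x^*|>\eta\big)\le Ce^{-c/d(g)}.$$
*Moreover, $x^*$ is robust and selectable. In particular, it is the only robust outcome.*

Pęski (2021, Theorem 3) shows that a strictly RU-dominant outcome is selectable. Under the assumptions of Theorem 2, it must therefore equal $x^*$, and his prediction extends to all directed networks. Since the estimate holds agent by agent, it does not depend on how agents are weighted in the average.

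### 4.1. Proof intuition

On a fine network, a few agents who play 1 in both copies barely affect anyone's exposure. If an agent's exposure is noticeably above $1/2$ in two realizations, those realizations must share on the order of $1/d(g)$ agents with jointly low thresholds. A family of sets with such large pairwise intersections has exponentially small probability, whatever the size of the ground set.

Each exposure is therefore at most about $1/2$. The law of large numbers improves this to about $P(1/2)$, then to $P(P(1/2))$, and so on down to $x^*$.

## 5. Networks that overturn a convention

We next ask how far a network can push behavior toward action 1. In a *sequential network*, the agents are ordered, an initial group of *founders* plays 0, and each remaining agent follows only her predecessors. She plays 1 if and only if $\beta_i<y_i$. Say that $x$ is *reachable* if, for all $\eta,\delta>0$, there is a sequential network with all weights at most $\delta$ such that $\mathbb P(\mathrm{Av}(a)\ge x-\eta)\ge1-\eta$.

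The obstacles to reaching $x$ can be described without reference to any network. Let $\Sigma\subseteq\{0,1\}^m$ be nonempty and closed under changing ones to zeros. We call its convex hull $K_\Sigma$ a *pattern polytope*. It is *invariant* if
$$(y_1,\dots,y_m)\in K_\Sigma\quad\Longrightarrow\quad(P(y_1),\dots,P(y_m))\in K_\Sigma .$$
For instance, (2) says that the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$ is invariant.

**Theorem 3.** *Let $x\in(x_{\min},1]$ and an integer $m\ge1$ satisfy*
$$P(y)>y\quad\text{whenever}\quad\frac{mx+x_{\min}}{m+1}\le y<x.\tag{3}$$
*The following are equivalent:*

*(a) $x$ is reachable.*

*(b) Every invariant pattern polytope, in every dimension, contains $(x,\dots,x)$.*

*(c) Every invariant pattern polytope in $\mathbb R^m$ contains $(x,\dots,x)$.*

*If they hold, then for all $\eta,\delta>0$ there is a network without founders, with $d(g)\le\delta$, on which all equilibria have average at least $x-\eta$ with probability at least $1-\eta$.*

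Every fixed point above $x_{\min}$ that is stable from below satisfies (3) for large $m$. Condition (c) involves only finitely many polytopes, and it often follows from a simple test.

**Corollary 1.** *Suppose that (3) holds and that, for each $r=2,\dots,m$, there is $y\in[0,1]^r$ with*
$$\sum_{k=1}^r y_k\le r-1<\sum_{k=1}^rP(y_k).$$
*Then conditions (a)–(c) of Theorem 3 hold.*

For $m=2$, the test asks only that (2) fail at one point.

### 5.1. Proof intuition

Consider Example 2 with $\alpha<2/3$ and small $p>q$. Take two typical realizations of the shocks. In the first, some set of agents all play 1. A large group that follows this set plays 1 at a rate of about $1-q$ in the first realization, and at a rate of at least about $p$ in the second. Because $p>q$, many of its members play 1 in both. Their own followers then mostly play 1 in both realizations. The network cannot know in advance which sets will be useful, so it includes a group of followers for each candidate set.

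Now take three realizations. For each pair of them, some group mostly plays 1 in both. An agent who follows these three groups has exposure of at least about $2/3$ in all three realizations, which exceeds $\alpha$. The same step passes from three realizations to four, and so on. In the end, one group mostly plays 1 in every typical realization, and the rest of the population follows it.

An invariant polytope is exactly what stops the first part of this construction.

## 6. Existence of a robust convention

Let $\Delta(y)=P(y)+P(1-y)-1$ for $y\in[0,1]$.

**Theorem 4.**

*(a) (Additive shocks.) In Example 1, suppose that $F$ is symmetric and unimodal. For all $\alpha\ne1/2$ and $\Lambda>0$ there is a unique robust outcome. It is $x_{\min}$ if $\alpha>1/2$ and $x_{\max}$ if $\alpha<1/2$. If $F$ is not symmetric, there is a nonempty open set of parameters $(\alpha,\Lambda)$ at which no outcome is robust.*

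*(b) (Two conventions.) Suppose that $P$ is continuous and $x_{\min}<1/2<x_{\max}$. Suppose that, for some $x_u$ in the open middle third of $[x_{\min},x_{\max}]$, we have $P(y)<y$ on $(x_{\min},x_u)$ and $P(y)>y$ on $(x_u,x_{\max})$. Then*
$$x_{\max}\text{ is selectable}\iff\max\Delta>0,\qquad x_{\min}\text{ is selectable}\iff\min\Delta<0 .$$
*The unique robust outcome is $x_{\min}$ if $\Delta<0$ everywhere and $x_{\max}$ if $\Delta>0$ everywhere. If $\Delta$ changes sign, no outcome is robust.*

*(c) (Stubborn agents.) In Example 2, suppose that $\alpha/(1-\alpha)$ is not an integer and that $p,q>0$ are small enough given $\alpha$. If*
$$\frac pq<\Big\lfloor\frac{\alpha}{1-\alpha}\Big\rfloor,$$
*then $p$ is the unique robust outcome. If the reverse strict inequality holds, both $p$ and $1-q$ are selectable, and no outcome is robust.*

On undirected networks, selection is decided by an integral of $P^{-1}$, so generically one convention wins. On directed networks, the comparison is pointwise, and it can be inconclusive on an open set of games. Part (c) shows how sensitive it is. When $\alpha=0.6$, the fate of the risk-dominant convention depends on which of two arbitrarily small stubborn minorities is larger.

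## 7. Discussion

### 7.1. Long-run behavior

Suppose that shocks are temporary. In each period, one agent is drawn uniformly, receives a new threshold, and best responds. On an undirected network with logit shocks, the stationary distribution is a Gibbs measure (Blume, 1993). No such formula is available in general for directed networks. However, the history of revisions is itself a directed network, so Theorem 2 applies to it.

**Corollary 2.** *Under the assumptions of Theorem 2, the stationary distribution of the revision process satisfies $\mathbb P(|y_i(a)-x^*|>\eta)\le Ce^{-c/d(g)}$ for every network $g$ and every agent $i$.*

Thus $x^*$ is the long-run outcome on every fine network, at a fixed level of noise and for any population size.

### 7.2. General games

The argument for Theorem 1 does not need two actions or complementarities. Take any $N$-player game with $n\ge2$ actions per player and payoffs $u_i(a)+\Lambda\varepsilon_i(a_i)$, where the commonly observed shocks $\varepsilon_i(a_i)$ are i.i.d. standard Gumbel. Fix a profile $a^*$ and let
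$$G_i(a_{-i})=\max_{b\ne a_i^*}u_i(b,a_{-i})-u_i(a_i^*,a_{-i}).$$
Suppose that, for some $\gamma>0$ and every $i$,
$$G_i(a_{-i})+G_i(a'_{-i})\le-\gamma\quad\text{whenever }a_j^*\in\{a_j,a'_j\}\text{ for all }j\ne i.\tag{4}$$
This is the cardinal generalized risk dominance of Pęski (2010), with a margin. For example, it holds for the uniquely efficient convention of a pure coordination game on any directed network.

**Corollary 3.** *Under (4), one can choose a Nash equilibrium for each realization of the shocks so that each player $i$ plays $a_i^*$ outside an event of probability at most $(n-1)e^{-\gamma/(2\Lambda)}$.*

### 7.3. Limitations

Theorem 3 is an equivalence for sequential networks. For networks with cycles, we prove matching necessary conditions only in the cases covered by Theorems 1, 2 and 4. We do not know whether, for some other $P$, cycles can impose a convention that sequential networks cannot.

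The networks built for Theorem 3 are enormous, and some of their agents have very many followers. Restricting either feature may enlarge the class of games with a robust convention.

## Appendix A. Preliminary lemmas

### A.1. Several copies of the game

Fix $m\ge2$ and $\epsilon\ge0$. A vector $(\beta^1,\dots,\beta^m)$ is *$\epsilon$-low* if there is $y\in[0,1]^m$ with $\sum_ky_k\le m-1+\epsilon$ and $\beta^k<y_k$ for all $k$. This property is preserved when entries are permuted or lowered.

**Lemma 1.** *Take $m$ threshold profiles on a network $g$. Let $B$ be the set of agents whose $m$ thresholds form an $\epsilon$-low vector, and suppose that $|B|\,d(g)\le\epsilon$. Then no agent outside $B$ plays 1 in all $m$ smallest equilibria, and the $m$ exposures of each agent in these equilibria add up to at most $m-1+\epsilon$.*

*Proof.* Run (1) in the $m$ copies, and write $a^{k,t}$ for stage $t$ of copy $k$. Suppose that no agent outside $B$ plays 1 in all copies at stage $t$, as is true for $t=0$. Then, for every $i$,
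$$\sum_ky_i(a^{k,t})=\sum_jg_{ij}\sum_ka_j^{k,t}\le m-1+\sum_{j\in B}g_{ij}\le m-1+\epsilon .$$
If $i$ plays 1 in all copies at stage $t+1$, then $\beta_i^k<y_i(a^{k,t})$ for all $k$, so $i\in B$. Both claims follow by induction. ∎

### A.2. Intersecting families

Let $\mu_\theta$ be the law of $N$ independent bits, each equal to 1 with probability $\theta$. For $0<\theta<1-1/m$, the function $\phi(s)=\theta+(1-\theta)s^m$ is convex on $[0,1]$, with $\phi(0)>0$, $\phi(1)=1$ and $\phi'(1)>1$. It therefore has a unique fixed point $\rho=\rho(m,\theta)$ in $(0,1)$, and $\phi(s)\le s$ on $[\rho,1]$.

In the next lemma, the members of $\mathcal A$ under consideration need not be distinct.

**Lemma 2.** *Let $\mathcal A\subseteq\{0,1\}^N$.*

*(i) If $0<\theta\le1/2$ and any two members of $\mathcal A$ have a common one, then $\mu_\theta(\mathcal A)\le\theta$.*

*(ii) If $0<\theta<1-1/m$ and any $m$ members of $\mathcal A$ have at least $t$ common ones, then $\mu_\theta(\mathcal A)\le\rho^t$.*

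*Proof.* (i) We use the circle method (Katona, 1972; Friedgut, 2005). Place independent uniform points $Z_1,\dots,Z_N$ on the circle $\mathbb R/\mathbb Z$, and let $\xi_j(s)=\mathbf 1\{Z_j\in[s,s+\theta)\}$. Each $\xi(s)$ has law $\mu_\theta$, so $\mu_\theta(\mathcal A)$ is the expected length of $T=\{s:\xi(s)\in\mathcal A\}$.

Any two points of $T$ are at circular distance less than $\theta$. If $T$ is nonempty, rotate the circle so that $0\in T$. Then $T\subseteq(-\theta,\theta)$, and for each $s\in(0,\theta)$ at most one of $s$ and $s-\theta$ lies in $T$. Hence $T$ has length at most $\theta$.

(ii) Let $I(\xi^1,\dots,\xi^m)$ be the number of common ones. We show that, for all $f_1,\dots,f_m:\{0,1\}^N\to[0,\infty)$,
$$\prod_k\mathbb E_{\mu_\theta}f_k\ \le\ \max_{\xi^1,\dots,\xi^m}\ \rho^{\,mI(\xi^1,\dots,\xi^m)}\prod_kf_k(\xi^k).\tag{5}$$
Taking every $f_k$ to be the indicator of $\mathcal A$ then proves (ii).

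Let $N=1$. By continuity, scaling and symmetry, we may assume that $f_k(0)=1$ and $f_k(1)=v_k>0$, with $v_m=\min_kv_k$. If $v_m\le1$, then $\mathbb Ef_m\le f_m(0)$. In this case (5) follows by taking $\xi^m=0$ and letting each other $\xi^k$ maximize $f_k$.

Otherwise, write $v_m=s^{-m}$ with $s\in(0,1)$. Since $\mathbb Ef_k=v_k(\theta+(1-\theta)/v_k)\le v_k\phi(s)$, the left side of (5) is at most $\phi(s)^m\prod_kv_k$. There are two cases:

- If $s\ge\rho$, then $\phi(s)^m\le1/v_m$, and this bound is at most the term of (5) at $(1,\dots,1,0)$.
- If $s<\rho$, then $\phi(s)\le\rho$, and it is at most the term at $(1,\dots,1)$.

For larger $N$, apply the case $N=1$ to the functions $\mathbb E[f_k\mid\xi_N]$. Then apply the induction hypothesis to the restrictions of the $f_k$ to the maximizing values of the last coordinate. ∎

### A.3. Splitting the threshold distribution

An *$(m,\epsilon,\theta)$-splitting* is a random pair of numbers $\ell\le h$ with two properties:

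- Choosing $\ell$ with probability $\theta$ and $h$ otherwise, by an independent coin, produces the law of $\beta_i$.
- Almost surely, the vector $(\ell,\dots,\ell,h)\in\mathbb R^m$ is not $\epsilon$-low.

**Lemma 3.** *Fix a network $g$ and an agent $i$.*

*(i) If there is a $(2,0,\theta)$-splitting with $0<\theta\le1/2$, then $\mathbb P(\underline a_i=1)\le\theta$.*

*(ii) If there is an $(m,\epsilon,\theta)$-splitting with $0<\theta<1-1/m$, then*
$$\mathbb P\Big(\underline y_i>\frac{m-1+\epsilon}m\Big)\le\rho(m,\theta)^{\epsilon/d(g)} .$$

*Proof.* Generate the thresholds from independent pairs $(\ell_j,h_j)$ and coins $\xi_j$, with $\beta_j=\ell_j$ if $\xi_j=1$ and $\beta_j=h_j$ otherwise. Condition on all the pairs. Given $m$ coin profiles, an agent can belong to the set $B$ of Lemma 1 only if her coin is 1 in all of them.

For (i), if $\underline a_i=1$ under two coin profiles, Lemma 1 with $\epsilon=0$ shows that $B\neq\emptyset$. So Lemma 2(i) applies.

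For (ii), if $m$ coin profiles lie in the stated event, the exposures of $i$ add up to more than $m-1+\epsilon$. Lemma 1 gives $|B|>\epsilon/d(g)$, so Lemma 2(ii) applies. ∎

Define
$$R_\epsilon=\sup\Big\{\frac{P(y)}{1-P(y')}:\ 0\le y\le y'\le1,\ y+y'\le1+\epsilon\Big\}\in(0,\infty).$$

**Lemma 4.** *There is a $(2,\epsilon,\theta)$-splitting with $\theta=R_\epsilon/(1+R_\epsilon)$.*

*Proof.* Let $Q(u)=\inf\{t:\mathbb P(\beta_i\le t)>u\}$ be the quantile function, and note that $Q(u)<y$ implies $u<P(y)$. With $U$ uniform on $(0,1)$, put
$$\ell=Q(\theta U),\qquad h=Q\big(1-(1-\theta)U\big).$$
The arguments of $Q$ are uniform on $(0,\theta)$ and $(\theta,1)$. Hence $\ell\le h$, and the mixture has the law of $\beta_i$. Furthermore,
$$\ell<y\ \text{ and }\ h<y'\quad\Longrightarrow\quad P(y)>\theta U>\frac{\theta}{1-\theta}\big(1-P(y')\big).\tag{6}$$
Suppose that $(\ell,h)$ is $\epsilon$-low, as witnessed by $(y,y')$. Because $\ell\le h$, we may replace $y$ by $\min(y,y')$. Then (6) contradicts the definition of $R_\epsilon$. ∎

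### A.4. Averaging

**Lemma 5.** *Let $w$ be a probability vector on the agents with entries at most $d(g)$. For every real $b$ and every $\tau>0$,*
$$\mathbb P\Big(\sum_jw_j\underline a_j>P(b)+2\tau\Big)\le e^{-2\tau^2/d(g)}+\frac1\tau\max_j\mathbb P(\underline y_j>b),$$
$$\mathbb P\Big(\sum_jw_j\underline a_j<P(b)-2\tau\Big)\le e^{-2\tau^2/d(g)}+\frac1\tau\max_j\mathbb P(\underline y_j<b).$$

*Proof.* We have
$$\mathbf 1\{\beta_j<b\}-\mathbf 1\{\underline y_j<b\}\ \le\ \underline a_j\ \le\ \mathbf 1\{\beta_j<b\}+\mathbf 1\{\underline y_j>b\}.$$
Apply Hoeffding's inequality to $\sum_jw_j\mathbf 1\{\beta_j<b\}$, using $\sum_jw_j^2\le d(g)$. Apply Markov's inequality to the remaining sum. ∎

The lemma applies to each row of $g$. It also applies to uniform weights, since $1/N\le d(g)$.

Call a family of events *negligible* if their probabilities are at most $Ce^{-c/d(g)}$, for constants $C,c>0$ that depend on neither the network nor the agent.

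**Lemma 6.** *For each $\eta>0$, the events $\{\underline y_i<x_{\min}-\eta\}$ are negligible. So is the event that some equilibrium has average outside $[x_{\min}-\eta,\,x_{\max}+\eta]$.*

*Proof.* We may assume that $\eta<x_{\min}$. By lower semicontinuity, there is $\tau>0$ such that $P(b)\ge b+3\tau$ on $[0,x_{\min}-\eta]$. Suppose that the events $\{\underline y_j<b\}$ are negligible for some $b$ in this interval. By Lemma 5, so are $\{\underline y_i<b+\tau\}$ and $\{\mathrm{Av}(\underline a)<b+\tau\}$. Starting from $b=0$, finitely many steps give the lower bounds. The upper bound follows from the mirror game. ∎

## Appendix B. Proof of Theorems 1 and 2

### B.1. Proof of Theorem 1

By monotonicity, $R_0=\sup_{0\le y\le1/2}P(y)/(1-P(1-y))$, which is at most 1 under (2). The supremum in the theorem equals $R_0/(1+R_0)$. The result follows from Lemmas 4 and 3(i). ∎

### B.2. Proof of Theorem 2

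We have $x^*=x_{\min}$ and $P(1/2)<1/2$, so $P(y)<y$ on $(x^*,1/2]$. The continuous function $P(y)/(1-P(y'))$ on $[0,1]^2$ is below 1 wherever $y+y'\le1$. By compactness, we can choose $\epsilon>0$ such that $R_\epsilon<1$ and $P(y)<y$ on $(x^*,b_0]$, where $b_0=(1+\epsilon)/2$. By Lemmas 4 and 3(ii), the events $\{\underline y_i>b_0\}$ are negligible.

Assume without loss of generality that $x^*+\eta<1/2$. Choose $\tau>0$ such that $P(b)\le b-3\tau$ on $[x^*+\eta,b_0]$. Suppose that the events $\{\underline y_j>b\}$ are negligible for some $b$ in this interval. By Lemma 5, so are $\{\underline y_i>b-\tau\}$ and $\{\mathrm{Av}(\underline a)>b-\tau\}$.

After finitely many steps, the events $\{\underline y_i>x^*+\eta\}$ and $\{\mathrm{Av}(\underline a)>x^*+\eta\}$ are negligible. Together with Lemma 6, this proves the estimate and shows that $x^*$ is robust.

It remains to show that $x^*$ is selectable. If $x_{\max}=x^*$, this follows from Lemma 6. Otherwise we use Corollary 1, which is proved independently in Appendix C. By (2), $P(1-x_{\max})\le1-x_{\max}$, so $x^*+x_{\max}\le1$. Thus $(2x^*+x_{\max})/3\le1/2$, and
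$$P(y)<y\quad\text{for }x^*<y\le\frac{2x^*+x_{\max}}3 .$$
This is condition (3) in the mirror game, with $m=2$ and $x=1-x^*$. The mirror game violates (2), so Corollary 1 applies to it. We obtain arbitrarily fine networks on which, with probability at least $1-\eta$, all equilibria have average at most $x^*+\eta$. Lemma 6 supplies the matching lower bound. ∎

## Appendix C. Proof of Theorem 3 and Corollary 1

We apply $P$ to vectors coordinate by coordinate. If a pattern polytope contains a vector $y$, it contains every nonnegative vector below $y$. Clearly (b) implies (c).

### C.1. (a) implies (b)

Let $K_\Sigma\subseteq\mathbb R^r$ be invariant, and fix a sequential network. We generate $r$ copies of its outcome by assigning each agent, in order, a *pattern* in $\Sigma$ that lists her $r$ actions.

Founders receive the zero pattern. The vector $y$ of exposures of any later agent is a convex combination of earlier patterns, so $y\in K_\Sigma$. Hence $P(y)\in K_\Sigma$, and we draw her pattern from a distribution on $\Sigma$ with mean $P(y)$. Conditionally on all earlier draws, she plays 1 in copy $k$ with probability $P(y_k)$. Each copy therefore has the correct law.

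The vector of the $r$ population averages always lies in $K_\Sigma$. If $x$ is reachable, take a network as in the definition, with $\eta<\min(x,1/r)$. With positive probability, all $r$ averages are at least $x-\eta$. Thus $(x-\eta,\dots,x-\eta)\in K_\Sigma$. Letting $\eta\to0$ proves (b).

### C.2. (c) implies (a)

**Parameters.** Fix $\eta,\delta\in(0,1)$, and let $b=(mx+x_{\min})/(m+1)<x$. By (3) and left-continuity at $b$, there is a positive $\zeta<\min(\eta/2,x_{\min})$ such that $P(y)>y$ on
$$J=[0,x_{\min}-\zeta]\cup[b-\zeta,\,x-\zeta].$$

For each pattern polytope $K_\Sigma\subseteq\mathbb R^m$, choose a convex combination $y^\Sigma$ of elements of $\Sigma$, with rational weights, as follows:

- If $K_\Sigma$ is invariant, let all coordinates of $y^\Sigma$ be at least $b$. This is possible by (c), since $b<x$.
- Otherwise, let $P(y^\Sigma)\notin K_\Sigma$. Rational weights suffice. Indeed, $P$ is lower semicontinuous and $K_\Sigma$ is compact and downward closed, so the set $\{y\in K_\Sigma:P(y)\notin K_\Sigma\}$ is relatively open.

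Let $D\ge1/\delta$ be a common denominator of all these weights. Choose $\tau>0$ small enough for two properties to hold. First, $P(y)\ge y+2\tau$ on $J$. Second, no non-invariant $K_\Sigma$ contains a point whose $k$th coordinate is at least $P(y_k^\Sigma)-2\tau$ for every $k$.

The network is assembled from *groups*. All members of a group follow the same set of at least $D$ earlier agents, with equal weights. The *output* of a group is the fraction of its members who play 1. A group is *typical* if, for every $y\in[0,1]$, a fraction at least $P(y)-\tau$ of its members have thresholds below $y$. Thus a typical group with exposure at least $y$ has output at least $P(y)-\tau$. By the Glivenko–Cantelli theorem, a large group is typical with probability close to 1.

**Step 1: any $m$ typical realizations.** Begin with $D+1$ founders and carry out $2^m$ rounds. In each round, add a new group of followers for every set of $D$ agents present at the start of the round. The groups have at least $2^mD/\tau$ members each. Their sizes are chosen, round by round, so that all of them are typical with probability at least $1-\eta/3$.

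Let $\Omega$ be the finite set of action profiles of this network that can occur when all its groups are typical.

*Claim.* For any $a^1,\dots,a^m\in\Omega$, there is a set of $D$ agents whose average action is at least $b$ in each $a^k$.

To prove the claim, call $\sigma\in\{0,1\}^m$ *abundant* at the start of a round if at least $D$ existing agents $j$ satisfy $(a_j^1,\dots,a_j^m)\ge\sigma$. The set $\Sigma$ of abundant patterns is nonempty and downward closed, and it can only grow from round to round.

Write $y^\Sigma=\sum_{\sigma\in\Sigma}(D_\sigma/D)\sigma$, where the nonnegative integers $D_\sigma$ add up to $D$. For each $\sigma$ in turn, pick $D_\sigma$ agents with patterns at least $\sigma$ who have not been picked before. This is possible because each $\sigma$ has at least $D$ candidates. We obtain a set $B$ of $D$ agents whose average action in $a^k$ is at least $y_k^\Sigma$, for every $k$. If $K_\Sigma$ is invariant, this set proves the claim.

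Suppose that $K_\Sigma$ is not invariant, and consider the group added in this round to follow $B$. Its output in $a^k$ is at least $P(y_k^\Sigma)-\tau$. More than a fraction $\tau$ of its members must have patterns outside $\Sigma$. Otherwise, replacing those patterns by zero and averaging over the group would give a point of $K_\Sigma$ with coordinates at least $P(y_k^\Sigma)-2\tau$, contrary to the choice of $\tau$.

Since the group has at least $2^mD/\tau$ members, some pattern outside $\Sigma$ is shared by at least $D$ of them. So $\Sigma$ grows strictly. This can happen at most $2^m-1$ times, which proves the claim.

**Step 2: all typical realizations.** A *chain* is a sequence of $\lceil1/\tau\rceil$ groups. The first follows a given set of agents, called the *input*, and each later group follows the preceding one. If all its groups are typical, the inequality $P(y)-\tau\ge y+\tau$ on $J$ and the monotonicity of $P$ give two facts:

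- The last group has output at least $x_{\min}-\zeta$.
- It has output at least $x-\zeta$ if the input has average at least $b-\zeta$.

For each nonempty $E\subseteq\Omega$, in order of cardinality, we add one chain and denote its last group by $\Gamma_E$. All groups in this step have the same size, at least $D$. Their number does not depend on that size, so we can make all of them typical with probability at least $1-\eta/3$.

We choose the inputs so that, on this event, $\Gamma_E$ has output at least $x-\zeta$ whenever the action profile from Step 1 lies in $E$. If $|E|\le m$, the input is the set given by the claim, with profiles repeated if necessary.

If $|E|>m$, pick distinct $e_0,\dots,e_m\in E$, and let the input be the union of the $m+1$ groups $\Gamma_{E\setminus\{e_k\}}$. A profile in $E$ belongs to at least $m$ of the sets $E\setminus\{e_k\}$. By induction, the input has average at least
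$$\frac{m(x-\zeta)+(x_{\min}-\zeta)}{m+1}=b-\zeta,$$
as required.

**Step 3: the rest of the population.** Add a final group that follows $\Gamma_\Omega$. Make it so large that it contains a fraction at least $1-\eta/2$ of all agents and is typical with probability at least $1-\eta/3$.

With probability at least $1-\eta$, every group in the network is typical. The final group then has output at least $P(x-\zeta)-\tau\ge x-\zeta$, so the population average is at least $x-\eta$. All weights are at most $1/D\le\delta$. This proves (a).

For the last assertion of the theorem, replace the founders by $D+1$ ordinary agents who follow one another with equal weights. By induction along the order, every equilibrium of the new network lies above the outcome of the sequential network. ∎

### C.3. Proof of Corollary 1

It is enough to show that $[0,1]^m$ is the only invariant pattern polytope in $\mathbb R^m$. Suppose that $\Sigma\ne\{0,1\}^m$. Let $S$ be the support of a minimal pattern outside $\Sigma$, and put $r=|S|$.

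Every point of $K_\Sigma$ satisfies $\sum_{k\in S}y_k\le r-1$. Conversely, $K_\Sigma$ contains every $y\in[0,1]^m$ that is supported on $S$ and satisfies this inequality, because such a vector is a convex combination of indicators of proper subsets of $S$.

The hypothesis provides such a vector with $\sum_{k\in S}P(y_k)>r-1$. (For $r=1$, take $y=0$ and use $P(0)>0$.) Hence $K_\Sigma$ is not invariant. ∎

## Appendix D. Proof of Theorem 4

**Part (a).** Suppose that $F$ is symmetric and unimodal. By passing to the mirror game if necessary, assume that $\alpha>1/2$. Since $F$ is strictly increasing, (2) holds strictly. The function $P(y)-y$ is convex on $[0,1/2]$, positive at $0$ and negative at $1/2$, so it has exactly one zero there. Theorem 2 applies.

Suppose instead that $F$ is not symmetric, so that $F(t)+F(-t)\ne1$ for some $t>0$. Using the mirror game if necessary, assume that this sum exceeds 1. Choose $s>0$ with $F(t-s)+F(-t-s)>1$, and let $\alpha=1/2+\Lambda s$. For small $\Lambda$, we have $\Lambda t<1/2$ and
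$$\Delta(1/2+\Lambda t)>0,\qquad\Delta(1/2)<0,\qquad P(0.4)<0.1,\qquad P(0.6)>0.9 .$$
These inequalities persist under small changes of $(\alpha,\Lambda)$.

They imply that Corollary 1 applies with $m=2$ and $x=0.9$, both to the game and to its mirror. A robust outcome would have to be at least $0.9$ and at most $0.1$, so none exists.

**Part (b).** The location of $x_u$ gives (3) with $m=2$ and $x=x_{\max}$. If $\max\Delta>0$, Corollary 1 and Lemma 6 show that $x_{\max}$ is selectable. If $\max\Delta\le0$, Theorem 1 gives $\mathbb E\,\mathrm{Av}(\underline a)\le1/2<x_{\max}$ on every network, so it is not selectable. The mirror game gives the statement about $x_{\min}$. In particular, nothing is robust if $\Delta$ changes sign.

If $\Delta<0$ everywhere, then $P(1/2)<1/2$, and hence $x_u>1/2$. Thus $x_{\min}$ is the only fixed point in $[0,1/2]$, and Theorem 2 applies. The case $\Delta>0$ follows from the mirror game.

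**Part (c).** Let $m=1+\lfloor\alpha/(1-\alpha)\rfloor$, so that
$$\frac{m-1}m<\alpha<\frac m{m+1}.$$
We have $P=p$ on $[0,\alpha]$ and $P=1-q$ on $(\alpha,1]$. For small $p$ and $q$, therefore, $x_{\min}=p$ and $x_{\max}=1-q$.

For small $p$, we also have $(1-p+q)/2>1-\alpha$. Hence the mirror game satisfies (3) with target $1-p$ and with 1 in place of $m$. By Corollary 1 and Lemma 6, $p$ is selectable.

Suppose that $p<(m-1)q$. Let $(\ell,h)=(-1,2)$ with probability $p+q$, and $(\ell,h)=(\alpha,\alpha)$ otherwise. Put
$$\theta=\frac p{p+q}<1-\frac1m,\qquad\epsilon=m\alpha-(m-1)>0 .$$
Neither $(-1,\dots,-1,2)$ nor $(\alpha,\dots,\alpha)$ is $\epsilon$-low, so this is an $(m,\epsilon,\theta)$-splitting. By Lemma 3(ii), the events $\{\underline y_i>\alpha\}$ are negligible. Lemma 5 with $b=\alpha$, together with Lemma 6, shows that $p$ is robust.

Suppose that $p>(m-1)q$. For each $r\le m$, the vector $y=(0,1,\dots,1)\in[0,1]^r$ satisfies
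$$\sum_kP(y_k)=p+(r-1)(1-q)>r-1=\sum_ky_k .$$
For small $q$, we have $(m(1-q)+p)/(m+1)>\alpha$, which gives (3) with $x=1-q$. By Corollary 1 and Lemma 6, $1-q$ is selectable. ∎

## Appendix E. Proof of Corollaries 2 and 3

### E.1. Proof of Corollary 2

A revising agent chooses each action with positive probability, so the process is irreducible and aperiodic. Start it from $\underline a$, and condition on the identities of the first $T$ revising agents.

Enlarge $g$ by one agent for each revision. If the reviser is $j$, the new agent is a copy of $j$ who puts weight $g_{jk}$ on the most recent copy of each $k$. At the end, add one more copy of $i$ in the same way. The enlarged network has the same fineness as $g$.

Its smallest equilibrium reproduces the revision process, and the exposure of its last agent is the exposure of $i$ at date $T$. Apply Theorem 2 to that agent, average over the sequence of revisers, and let $T\to\infty$. ∎

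### E.2. Proof of Corollary 3

Let $X_i=\varepsilon_i(a_i^*)-\max_{b\ne a_i^*}\varepsilon_i(b)$. For a set $S$ of players, let $H_i(S)$ be the maximum of $G_i(a_{-i})$ over profiles that agree with $a^*$ outside $S$. Define
$$S_0=\emptyset,\qquad S_{t+1}=\{i:\Lambda X_i<H_i(S_t)\}.$$
These sets increase to a limit $S$. For $i\notin S$, action $a_i^*$ is a best response whenever the other players outside $S$ conform to $a^*$. Fixing those players at $a^*$ and taking an equilibrium of the game among $S$ therefore yields an equilibrium of the whole game. It remains to bound $\mathbb P(i\in S)$.

Put $\beta_j=\frac12+\frac\gamma{2\Lambda}+X_j$. Suppose that two realizations produce intersecting sets $S$ and $S'$. Let $t$ be the first stage at which $S_t$ and $S'_t$ share a player $j$. By (4),
$$\Lambda(X_j+X'_j)<H_j(S_{t-1})+H_j(S'_{t-1})\le-\gamma ,$$
which means that $\beta_j+\beta'_j<1$.

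The variables $\beta_j$ are i.i.d. logistic, with unit scale and center $\alpha=\frac12+\frac\gamma{2\Lambda}-\log(n-1)$. If $\alpha<1/2$, the asserted bound exceeds 1 and there is nothing to prove. Otherwise, let $P$ be their distribution function, let $\theta=P(1/2)\le1/2$, and define $(\ell,h)$ as in the proof of Lemma 4.

The monotonicity noted after Theorem 1 gives
$$P(y)\le\frac\theta{1-\theta}\big(1-P(1-y)\big)\quad\text{for all real }y\le1/2 .$$
It follows that $\ell+h\ge1$. Otherwise, some $y\le1/2$ would satisfy $\ell<y$ and $h<1-y$, contrary to (6).

Generate the $\beta_j$ from pairs and coins as in Lemma 3, and condition on the pairs. Any two coin profiles in the event $\{i\in S\}$ have a common one. By Lemma 2(i),
$$\mathbb P(i\in S)\le\theta\le e^{1/2-\alpha}=(n-1)e^{-\gamma/(2\Lambda)} .\qquad∎$$

## References

Arditti, L., Como, G., Fagnani, F. and Vanelli, M. (2021). Robust coordination of linear threshold dynamics on directed weighted networks. arXiv:2109.12685.

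Baker, K. A. and Pixley, A. F. (1975). Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Mathematische Zeitschrift*, **143**, 165–174.

Blume, L. E. (1993). The statistical mechanics of strategic interaction. *Games and Economic Behavior*, **5**, 387–424.

Blume, L. E. (2003). How noise matters. *Games and Economic Behavior*, **44**, 251–271.

Brock, W. A. and Durlauf, S. N. (2001). Discrete choice with social interactions. *Review of Economic Studies*, **68**, 235–260.

Erdős, P., Ko, C. and Rado, R. (1961). Intersection theorems for systems of finite sets. *Quarterly Journal of Mathematics*, **12**, 313–320.

Frankl, P. (1987). The shifting technique in extremal set theory. In *Surveys in Combinatorics 1987*, Cambridge University Press, 81–110.

Frankl, P. and Tokushige, N. (2018). *Extremal Problems for Finite Sets*. American Mathematical Society.

Friedgut, E. (2005). A Katona-type proof of an Erdős–Ko–Rado-type theorem. *Journal of Combinatorial Theory, Series A*, **111**, 239–244.

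Geiger, D. (1968). Closed systems of functions and predicates. *Pacific Journal of Mathematics*, **27**, 95–100.

Harsanyi, J. C. and Selten, R. (1988). *A General Theory of Equilibrium Selection in Games*. MIT Press.

Kajii, A. and Morris, S. (1997). The robustness of equilibria to incomplete information. *Econometrica*, **65**, 1283–1309.

Katona, G. O. H. (1972). A simple proof of the Erdős–Chao Ko–Rado theorem. *Journal of Combinatorial Theory, Series B*, **13**, 183–184.

Morris, S. (2000). Contagion. *Review of Economic Studies*, **67**, 57–78.

von Neumann, J. (1956). Probabilistic logics and the synthesis of reliable organisms from unreliable components. In *Automata Studies*, Princeton University Press, 43–98.

Newton, J. (2021). Conventions under heterogeneous behavioural rules. *Review of Economic Studies*, **88**, 2094–2118.

Oyama, D. and Tercieux, O. (2010). Robust equilibria under non-common priors. *Journal of Economic Theory*, **145**, 752–784.

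Pęski, M. (2010). Generalized risk-dominance and asymmetric dynamics. *Journal of Economic Theory*, **145**, 216–248.

Pęski, M. (2021). Fuzzy conventions. arXiv:2108.13474.

Pęski, M. (2025). Random utility coordination games on networks. *Theoretical Economics*, **20**, 583–622.
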